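\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bchi}{\bar\chi}

\title{\scshape The Optimal Susceptibility Bound for a One-Dimensional Continuous Long-Range Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study a two-valued Poisson jump process with a translation invariant self-interaction $W\in L^1(\R)$. Hasler, Hinrichs and Siebert bounded its magnetic susceptibility $\chi$ for nonnegative $W$ of small $L^1$-norm. We prove, with no condition on the size or sign of $W$, that $1/\chi\ge e^{-M(R)}-Q(R)$ for every $R\ge0$, where $M(R)=2\int_{|t|\le R}|tW(t)|dt$ and $Q(R)=2\int_{|t|>R}|W(t)|dt$. This bound is optimal for every value of the pair $(M(R),Q(R))$. For each $W\ge0$ it can also be reversed, with an arbitrarily small loss in the exponent and a prefactor independent of $W$. As a consequence, we find the exact limit of the critical coupling at small jump rate for every ferromagnetic interaction.
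\end{abstract}

\section{Introduction and Result}\label{sec:intro}

Integrating out the field in the spin boson model leaves an Ising model on the real line, whose spin is a jump process. Its susceptibility controls the infrared behavior of the quantum system. In particular, a finite susceptibility is the input for the proof of existence of ground states in \cite{HHS21,HHS22b}. Hasler, Hinrichs and Siebert \cite{HHS22a} showed that the susceptibility is bounded if the interaction is continuous, nonnegative and of sufficiently small $L^1$-norm.

The $L^1$-norm treats bonds of all lengths alike, although they act in different ways. Short bonds raise the energy of a domain wall and so lower the effective jump rate, but they cannot produce order. Long bonds act as a mean field. In this paper we prove a bound which accounts for both effects with the exact constants, and we prove that no other effect can make the susceptibility much smaller.

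We now define the model. Let $N$ be a two-sided Poisson process of intensity $\lambda>0$, let $B$ be an independent uniform sign, and put $X(t)=B(-1)^{N(t)}$. Throughout, an \emph{interaction} is an even real function $W\in L^1(\R)$. For $T>0$ and $h\ge0$ we set
\begin{equation}\label{eq:model}
\av{F}^T_{\lambda,W,h}=\frac1{Z^T_{\lambda,W,h}}\,\E\left[F\exp\left(\int_{-T}^T\int_{-T}^TW(t-s)X(t)X(s)\,dt\,ds+h\int_{-T}^TX(t)\,dt\right)\right],
\end{equation}
where $Z^T_{\lambda,W,h}$ is the normalization. The susceptibility in finite volume is
\[
\chi_T(W)=\frac1{2T}\left\langle\Big(\int_{-T}^TX(t)\,dt\Big)^2\right\rangle^T_{1,W,0}.
\]
For $W\ge0$, the susceptibility and the spontaneous magnetization
\[
\chi(W)=\lim_{T\to\infty}\chi_T(W)\in[1,\infty],\qquad m_*(W)=\lim_{h\downarrow0}\lim_{T\to\infty}\av{X(0)}^T_{1,W,h}
\]
exist, see Lemma~\ref{lem:limit}. We use the convention $1/\infty=0$. For $R\ge0$, let
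\[
M(R)=M_W(R)=2\int_{|t|\le R}|t|\,|W(t)|\,dt,\qquad Q(R)=Q_W(R)=2\int_{|t|>R}|W(t)|\,dt .
\]
If $W\ge0$, then $M(R)$ is the energy of a single domain wall due to the bonds of length at most $R$. Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item For every interaction $W$ and every $T>0$,
\begin{equation}\label{eq:main1}
\frac1{\chi_T(W)}\ \ge\ \sup_{R\ge0}\left\{e^{-M(R)}-Q(R)\right\}.
\end{equation}
\item This bound is optimal. For all $R>0$ and $a,b\ge0$, the infimum of $1/\chi(W)$ over the continuous interactions $W\ge0$ with $M(R)=a$ and $Q(R)=b$ equals $\max\{e^{-a}-b,0\}$.
\item Let $0<\eps<1$ and $C_\eps=10^{10}\eps^{-7}$. For every interaction $W\ge0$,
\begin{equation}\label{eq:main2}
\frac1{\chi(W)}\ \le\ \sup_{R\ge0}\left\{C_\eps e^{-(1-\eps)M(R)}-Q(R)\right\}.
\end{equation}
If the right hand side vanishes, then $m_*(W)\ge1-\eps$.
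\end{enumerate}
\end{theorem}

Both suprema are nonnegative, since $Q(R)\to0$ as $R\to\infty$.

\begin{remark}
Theorem~1.1 of \cite{HHS22a} states that there are $\eps_0,C>0$ with $\limsup_T2\chi_T(W)\le C$ for all continuous $W\ge0$ with $\|W\|_1\le\eps_0$. By (i) with $R=0$ and (ii) with $a=0$, this is true exactly for $\eps_0<1/2$, and the best constant is $C=2/(1-2\eps_0)$. The case $R=0$ of \eqref{eq:main1} is a mean field bound of a familiar kind, cf.\ \cite{GJ74} and, for transverse field models, \cite{MW26}. The new content lies in $R>0$, where $\|W\|_1$ may be arbitrarily large. For example, $R\to\infty$ gives
\[
\chi_T(W)\le\exp\Big(2\int_\R|t|\,|W(t)|\,dt\Big).
\]
\end{remark}

\begin{remark}
The model with intensity $\lambda$ and interaction $W$ is a time change of the model with intensity one and interaction $\lambda^{-2}W(\cdot/\lambda)$. For $W\ge0$, its susceptibility $\chi_\lambda(W)$ therefore satisfies
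\begin{equation}\label{eq:scaled}
\sup_{R\ge0}\left\{\lambda e^{-M(R)}-Q(R)\right\}\le\frac1{\chi_\lambda(W)}\le\sup_{R\ge0}\left\{C_\eps\lambda e^{-(1-\eps)M(R)}-Q(R)\right\}.
\end{equation}
\end{remark}

\begin{remark}
For Ising chains on $\Z$, order was proved for power laws in \cite{Dys69,FS82}, and criteria for its absence were given in \cite{Rue68,RT81,Ber89}. Exact constants are known for inverse square tails, see \cite{AN86,ACCN88,IN88} and the recent paper \cite{Bha26}. The continuous model with such tails is treated in \cite{Spo89,Bha26}, and \cite{BHKP25} proves order at large coupling under an inverse square lower bound. The closest work on general interactions is that of Wang, Li, Chen and Yao \cite{WLCY26}. Building on \cite{HST26}, they characterize the chains which order at \emph{some} temperature. Theorem~\ref{thm:main} instead estimates the susceptibility at every coupling, uniformly in the interaction and with the sharp coefficient of the wall energy. We compare the results in Remark~\ref{rem:lattice}.
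\end{remark}

\begin{remark}
We have not optimized $C_\eps$. We do not expect (iii) to hold with $\eps=0$ and a finite constant. Indeed, the chain with $J_n=1/(2n^2)$ for $n\ge2$ has no spontaneous magnetization for any $J_1$ \cite{ACCN88}, although the lattice analogue of $\inf_RQ(R)e^{M(R)}$ diverges as $J_1\to\infty$.
\end{remark}

The paper proceeds as follows. Section~\ref{sec:appl} draws consequences for the critical coupling and the spin boson model. In Section~\ref{sec:lattice} we prove the lattice inequality behind (i), and in Section~\ref{sec:cont} we carry it over to the jump process. Section~\ref{sec:order} contains the multiscale argument behind (iii). The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

\section{The Critical Coupling and the Spin Boson Model}\label{sec:appl}

Nothing in this section is used later. For an interaction $W\ge0$, put
\[
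E(R)=2\int_\R\min\{|t|,R\}W(t)\,dt=M(R)+RQ(R)=\int_0^RQ(r)\,dr,\qquad \alpha=\liminf_{R\to\infty}\frac{E(R)}{\ln R}\in[0,\infty].
\]
Let $\beta_c(\lambda)=\sup\{\beta\ge0:\chi_\lambda(\beta W)<\infty\}$ be the critical coupling at intensity $\lambda$.

\begin{cor}\label{cor:critical}
If $\alpha<1$, then $\chi_\lambda(W)<\infty$ for every $\lambda>0$. If $\alpha>1$, then the spontaneous magnetization at intensity $\lambda$ tends to $1$ as $\lambda\downarrow0$. In particular,
\[
\beta_c(\lambda)\ge\frac1\alpha\quad\text{for all }\lambda>0,\qquad\text{and}\qquad\lim_{\lambda\downarrow0}\beta_c(\lambda)=\frac1\alpha .
\]
\end{cor}

\begin{proof}
Suppose $\chi_\lambda(W)=\infty$. Then \eqref{eq:scaled} gives $Q\ge\lambda e^{-M}\ge\lambda e^{-E}$, that is, $(e^E)'\ge\lambda$. Hence $e^{E(R)}\ge1+\lambda R$ and $\alpha\ge1$.

Now let $\alpha>1$, and take any $\eps\in(0,1)$ with $(1-\eps)\alpha>1$. Then $\ln r\le(1-\eps)E(r)$ for large $r$. As $E$ is unbounded, $Q$ is strictly positive. We insert $r=1/Q(R)$ into $E(r)\le M(R)+rQ(R)$ and obtain $Q(R)e^{(1-\eps)M(R)}\ge e^{-1}$ for large $R$. Thus $\inf_RQ(R)e^{(1-\eps)M(R)}>0$, and the right hand side of \eqref{eq:scaled} vanishes for small $\lambda$. By Theorem~\ref{thm:main}\,(iii), the susceptibility is then infinite and the spontaneous magnetization is at least $1-\eps$. The last assertion follows on replacing $W$ by $\beta W$.
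\end{proof}

For $W(t)\sim\alpha/(4t^2)$ this is the continuous form of the threshold found in \cite{ACCN88,IN88}. The corollary shows that the same threshold holds without any regularity of $W$, and that it is decided by the lower limit of $E(R)/\ln R$.

Next, consider the spin boson Hamiltonian
\[
H=\sigma_z\otimes\one+\one\otimes\mathrm d\Gamma(\omega)+\sigma_x\otimes\big(a^*(v)+a(v)\big),\qquad v,\ \omega^{-1/2}v\in L^2(\R^d).
\]
Its Feynman--Kac formula \cite{HHS22b,BHKP25} leads to \eqref{eq:model} with $\lambda=1$ and $W(t)=\frac12\int|v(k)|^2e^{-|t|\omega(k)}dk$. We split $W$ according to the boson energy and apply Proposition~\ref{prop:cont} below. For every $\Omega>0$ this yields
\begin{equation}\label{eq:sb}
\frac1{\chi(W)}\ge\exp\left(-2\int_{\omega>\Omega}\frac{|v|^2}{\omega^2}\,dk\right)-2\int_{\omega\le\Omega}\frac{|v|^2}{\omega}\,dk .
\end{equation}
The first term is the adiabatically renormalized tunneling amplitude of the physics literature \cite{Leg87}. A boson mass only decreases $W$, so \eqref{eq:sb} is uniform in the mass, as the ground state criterion of \cite{HHS21,HHS22b} requires. The explicit condition obtained from \cite{HHS22a} in \cite{BHKP25} is $\|\omega^{-1/2}v\|_2^2<1/5$. The right hand side of \eqref{eq:sb} is positive for large $\Omega$ whenever $\|\omega^{-1/2}v\|_2^2<1/2$. With a suitable finite $\Omega$ it also covers form factors for which this norm is arbitrarily large.

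\section{A Correlation Bound for the Ising Chain}\label{sec:lattice}

For a finite set $\Lambda$ and real numbers $K=(K_C)_{C\subset\Lambda}$, let $\av\cdot_K$ be the expectation on $\{\pm1\}^\Lambda$ with weight $\exp(\sum_CK_C\sigma_C)$, where $\sigma_C=\prod_{i\in C}\sigma_i$. We call $K_{\{i,j\}}$ a pair coupling and $K_{\{i\}}$ a field, and we write $\av{F;G}=\av{FG}-\av F\av G$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:lattice}
Let $J_n\ge0$ with $\sum_{n\ge1}nJ_n<\infty$. Consider the Ising model with pair couplings $J_{|i-j|}$ and no field on a finite interval $\Lambda\subset\Z$. Then
\[
\sum_{j\in\Lambda}\av{\sigma_i\sigma_j}\le\exp\Big(2\sum_{n\ge1}nJ_n\Big)\qquad\text{for all }i\in\Lambda.
\]
\end{proposition}

The nearest neighbor chain on $\Z$ has susceptibility $e^{2J_1}$. So among all ferromagnetic chains with a given wall energy, it has the largest susceptibility.

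\begin{remark}\label{rem:lattice}
The proof of \eqref{eq:mf} below works equally on $\Z$. Together with Proposition~\ref{prop:lattice}, it bounds the susceptibility of any summable ferromagnetic chain by
\[
\frac1\chi\ge\exp\Big(-2\sum_{n\le R}nJ_n\Big)-2\sum_{n>R}J_n,\qquad R=0,1,2,\dots
\]
The case $R=1$ corresponds to \cite[Proposition~3.1]{HHS22a}. Put $E_L=\sum_n\min\{n,L\}J_n$. If $\chi=\infty$, the bound gives $e^{2E_{L+1}}-e^{2E_L}\ge1$ for all $L$. Hence $\chi<\infty$ whenever $\liminf_L2E_L/\ln L<1$. In \cite{WLCY26}, absence of magnetization is obtained from $\limsup_L2E_L/\ln L\le1$, or from the criterion of \cite{Ber89}, which applies when $\liminf_L8E_L/\ln L<1$.
\end{remark}

We first collect the classical inequalities that we need.

\begin{lemma}\label{lem:standard}
Let $A,B,C\subset\Lambda$. If $|K'|\le K$, then the following hold.
\begin{enumerate}[(i)]
\item $|\av{\sigma_A}_{K'}|\le\av{\sigma_A}_K$ and $\av{\sigma_A;\sigma_B}_K\ge0$.
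\item $\av{\sigma_A\sigma_B}_K-\av{\sigma_A\sigma_B}_{K'}\ge\big|\av{\sigma_A}_K\av{\sigma_B}_{K'}-\av{\sigma_A}_{K'}\av{\sigma_B}_K\big|$.
\item $\av{\sigma_A\sigma_B;\sigma_C}_K\ge\big|\av{\sigma_A}_K\av{\sigma_B;\sigma_C}_K-\av{\sigma_B}_K\av{\sigma_A;\sigma_C}_K\big|$.
\end{enumerate}
If $K$ consists of nonnegative pair couplings and of fields, then the following hold.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item For fields of arbitrary sign, $\av{\sigma_i}$ is nondecreasing in each field.
\item For a constant field $h\ge0$, $\av{\sigma_i}$ is concave in $h$.
\item For zero field, $\av{\sigma_i\sigma_j;\sigma_k\sigma_l}\le\av{\sigma_i\sigma_k}\av{\sigma_j\sigma_l}+\av{\sigma_i\sigma_l}\av{\sigma_j\sigma_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) contains the inequalities of Griffiths and Ginibre \cite{KS68,Gin70}, and (ii) is due to Lebowitz \cite{Leb77}. To obtain (iii), apply (ii) to the pair $K+s\one_{\{C\}}$ and $K$, divide by $s$ and let $s\downarrow0$. Parts (iv), (v) and (vi) are the FKG, GHS and Lebowitz inequalities \cite{FKG71,GHS70,Leb74}.
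\end{proof}

The key step concerns a chain whose spins on the left half line are all positive. Put $H_j=\sum_{n\ge j}J_n$, so that $\sum_{j\ge1}H_j=\sum_nnJ_n$. Let $\av\cdot^+_L$ be the Ising model on $\{1,\dots,L\}$ with pair couplings $J_{|i-j|}$ and fields $H_j$. We set
\[
S=\sum_{j=1}^L\sigma_j,\qquad\psi_L=\av S_L^+,\qquad\psi_0=0.
\]

\begin{lemma}\label{lem:plus}
For all $L\ge0$ we have $1+2\psi_L\le\exp\big(2\sum_{j=1}^LH_j\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:standard}\,(i), $\psi_L$ is nondecreasing in $L$. We first derive a recursion. Write the spins of the system of length $L+1$ as $(s,s\sigma_1,\dots,s\sigma_L)$ with $s=\pm1$. Their weight is
\[
\exp\Big(\sum_{1\le i<j\le L}J_{j-i}\sigma_i\sigma_j+\sum_{j=1}^LJ_j\sigma_j+sH_1+s\sum_{j=1}^LH_{j+1}\sigma_j\Big).
\]
For $s=1$ this is $e^{H_1}$ times the weight of $\av\cdot_L^+$, because $J_j+H_{j+1}=H_j$. For $s=-1$ there is the additional factor $qe^{Y_1}$, where
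\[
q=\exp\Big(-2\sum_{j=1}^{L+1}H_j\Big),\qquad Y_k=2\sum_{j=k}^LH_{j+1}(1-\sigma_j).
\]
The total spin is $s(1+S)$. Hence $\psi_{L+1}\av{1+qe^{Y_1}}_L^+=\av{(1+S)(1-qe^{Y_1})}_L^+$, which we write as
\begin{equation}\label{eq:rec}
\psi_{L+1}+q\,\av{(\psi_{L+1}+1+S)\,e^{Y_1}}_L^+=1+\psi_L .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\av{(\psi_{L+1}+1+S)(e^{Y_1}-1)}_L^+\ge0 .
\end{equation}
Since $Y_{L+1}=0$, telescoping gives
\[
e^{Y_1}-1=\sum_{k=1}^L\big(e^{4H_{k+1}}-1\big)\one_{\{\sigma_k=-1\}}e^{Y_{k+1}} .
\]
Let $\nu_k$ be the probability measure with density proportional to $\one_{\{\sigma_k=-1\}}e^{Y_{k+1}}$ with respect to $\av\cdot_L^+$. It suffices to show $\nu_k(1+S)\ge-\psi_{L+1}$ for each $k$. We treat the two sides of $k$ separately.

Conditionally on the spins to the right of $k$, the spins $\sigma_1,\dots,\sigma_{k-1}$ form a ferromagnet whose field at $j$ is
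\[
H_j-J_{k-j}+\sum_{i=k+1}^LJ_{i-j}\sigma_i\ \ge\ H_j-H_{k-j}.
\]
With the fields $H_j-H_{k-j}$, this system is invariant under $\sigma_j\mapsto-\sigma_{k-j}$, so its total spin has mean zero. By Lemma~\ref{lem:standard}\,(iv), $\nu_k(\sum_{j<k}\sigma_j)\ge0$.

Conditionally on the spins to the left of $k$, the spins $\sigma_{k+1},\dots,\sigma_L$ form a ferromagnet whose field at $j$ is
\[
H_j-2H_{j+1}-J_{j-k}+\sum_{i=1}^{k-1}J_{j-i}\sigma_i\ \ge\ -H_j-\sum_{n=j-k}^{j-1}J_n=-H_{j-k}.
\]
With the fields $-H_{j-k}$, this system is a translate of $\av\cdot^+_{L-k}$ with all spins reversed. Thus $\nu_k(\sum_{j>k}\sigma_j)\ge-\psi_{L-k}\ge-\psi_{L+1}$. As $1+\sigma_k=0$ under $\nu_k$, this proves \eqref{eq:claim}.

Inserting \eqref{eq:claim} into \eqref{eq:rec}, we obtain
\[
(1+q)\psi_{L+1}\le(1-q)(1+\psi_L)\le(1-q)(1+\psi_{L+1}),
\]
that is, $1+2\psi_{L+1}\le1/q$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:lattice}}]
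By spin flip symmetry, $\av{\sigma_i\sigma_j}$ is the mean of $\sigma_j$ given $\sigma_i=1$. If we also condition on the spins to the left of $i$, the field at $j>i$ is at most $H_{j-i}$. Lemma~\ref{lem:standard}\,(iv) gives $\sum_{j>i}\av{\sigma_i\sigma_j}\le\sup_L\psi_L$, and the same holds for the sum over $j<i$. Now apply Lemma~\ref{lem:plus}.
\end{proof}

\section{Passage to the Continuum}\label{sec:cont}

In this section we transfer the preceding results to the jump process. For an interaction $W\ge0$, let
\[
\bchi_T(W)=\sup_{|x|\le T}\int_{-T}^T\av{X(x)X(y)}^T_{1,W,0}\,dy\ \ge\ \chi_T(W).
\]

\begin{proposition}\label{prop:cont}
For all interactions $U,V\ge0$ and all $T>0$,
\begin{gather}
\bchi_T(U)\le\exp\Big(2\int_\R|t|\,U(t)\,dt\Big),\label{eq:short}\\
\frac1{\bchi_T(U+V)}\ge\frac1{\bchi_T(U)}-2\|V\|_1.\label{eq:mf}
\end{gather}
\end{proposition}

Lattice approximations of the model were used in \cite{SD85,Spo89,HHS22a}. We obtain ours by sampling the process itself, which requires no continuity of the interaction.

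Let $\delta=2T/n$, and divide $[-T,T]$ into consecutive intervals $I_1,\dots,I_n$ of length $\delta$. Let $\sigma_i$ be the value of $X$ at the left endpoint of $I_i$, and put $X^\delta=\sigma_i$ on $I_i$. By Lemma~\ref{lem:free}, $\sigma$ is a nearest neighbor Ising chain with coupling $K_\delta>0$, where $e^{-2K_\delta}=\tanh(\lambda\delta)$.

\begin{lemma}\label{lem:approx}
Let $w\in L^1([-T,T]^2)$ be symmetric and let $h\in L^1([-T,T])$. The correlations $\av{X(t_1)\cdots X(t_k)}$ for the weight $\exp(\iint w(s,t)X(s)X(t)\,ds\,dt+\int hX)$ are the limits as $n\to\infty$ of the correlations $\av{X^\delta(t_1)\cdots X^\delta(t_k)}$ in the Ising model with
\[
K_{\{i,j\}}=K_\delta\one_{\{|i-j|=1\}}+2\int_{I_i}\int_{I_j}w,\qquad K_{\{i\}}=\int_{I_i}h .
\]
\end{lemma}

\begin{proof}
Up to a constant factor, this Ising model is obtained by replacing $X$ with $X^\delta$ in the weight. Almost surely, $X$ has finitely many jumps in $[-T,T]$, none of them at $t_1,\dots,t_k$, and $X^\delta(t)\to X(t)$ away from the jumps. The exponents are bounded by $\|w\|_1+\|h\|_1$. The claim follows by dominated convergence.
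\end{proof}

Consequently, parts (i)--(iii), (v) and (vi) of Lemma~\ref{lem:standard} hold for finite products of the variables $X(t)$. The hypothesis $|K'|\le K$ is satisfied if $|w'|\le w$, $|h'|\le h$ and $\lambda'\ge\lambda$. Shrinking the interval amounts to multiplying $w$ and $h$ by indicator functions. So for $W\ge0$ and $h\ge0$, all correlations are nondecreasing in $W$, in $h$ and in the interval, and nonincreasing in $\lambda$. We refer to this as \emph{monotonicity}.

In particular, the correlations converge as the interval increases to $\R$. The limits, denoted by $\av\cdot_{\lambda,W,h}$, are translation invariant. We write
\[
m_{\lambda,W}(h)=\av{X(0)}_{\lambda,W,h},\qquad g_{\lambda,W}(t)=\av{X(0)X(t)}_{\lambda,W,0}.
\]

\begin{lemma}\label{lem:limit}
Let $W\ge0$ be an interaction. Then $\chi_T(W)$ and $\bchi_T(W)$ converge as $T\to\infty$ to
\[
\chi(W)=\int_\R g_{1,W}(t)\,dt=\lim_{h\downarrow0}\frac{m_{1,W}(h)}h .
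\]
For $h>0$, the function $t\mapsto\av{X(0);X(t)}_{\lambda,W,h}$ is nonnegative and integrable.
\end{lemma}

\begin{proof}
Fix $0<A<T$. Monotonicity gives
\[
\frac{T-A}T\int_{-A}^A\av{X(0)X(t)}^A_{1,W,0}\,dt\le\chi_T(W)\le\bchi_T(W)\le\int_\R g_{1,W}.
\]
Let $T\to\infty$ and then $A\to\infty$. This proves the convergence.

The function $m^T(h)=\av{X(0)}^T_{\lambda,W,h}$ is concave, vanishes at zero, and has derivative $\int_{-T}^T\av{X(0);X(t)}^T_{\lambda,W,h}dt$. Thus $m^T(h)/h$ increases both as $h\downarrow0$ and as $T\uparrow\infty$. Exchanging these two limits gives the second formula for $\chi(W)$. Concavity also bounds the derivative by $1/h$, so the last assertion follows from Lemma~\ref{lem:standard}\,(i) and Fatou's lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cont}}]
For \eqref{eq:short} we may assume that the right hand side is finite. With $w(s,t)=U(t-s)$, the approximating chain has the couplings
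\[
J_k=K_\delta\one_{\{k=1\}}+2\int_\R U(t)\,(\delta-|t-k\delta|)_+\,dt,\qquad k\ge1.
\]
Since $\sum_{k\ge1}k(\delta-|t-k\delta|)_+=\max\{t,0\}$, we have $2\sum_kkJ_k=2K_\delta+2\int|t|U(t)dt$. Proposition~\ref{prop:lattice} yields
\[
\int_{-T}^T\av{X^\delta(x)X^\delta(y)}\,dy\le\frac\delta{\tanh\delta}\exp\Big(2\int_\R|t|\,U(t)\,dt\Big),
\]
and \eqref{eq:short} follows from Lemma~\ref{lem:approx}.

The proof of \eqref{eq:mf} is a standard differential inequality, cf.\ \cite{GJ74}. Write $\av\cdot_s=\av\cdot^T_{1,U+sV,0}$. By Lemma~\ref{lem:standard}\,(vi),
\[
\frac d{ds}\av{X(x)X(y)}_s\le2\int_{-T}^T\int_{-T}^TV(u-v)\av{X(x)X(u)}_s\av{X(v)X(y)}_s\,du\,dv .
\]
Hence $f(s)=\bchi_T(U+sV)$ satisfies $0\le f(s_2)-f(s_1)\le2\|V\|_1\int_{s_1}^{s_2}f^2$ for $s_1<s_2$. As $0<f(0)\le f\le2T$, the function $1/f$ is Lipschitz, and $(1/f)'\ge-2\|V\|_1$ almost everywhere.
\end{proof}

\section{A Lower Bound on the Magnetization}\label{sec:order}

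All interactions in this section are nonnegative. We prove the following criterion for order.

\begin{proposition}\label{prop:order}
Let $0<\eps<1$. If $Q(R)\ge C_\eps e^{-(1-\eps)M(R)}$ for all $R\ge0$, then $m_*(W)\ge1-\eps$.
\end{proposition}

The proof compares the magnetization curve with that of a free process of smaller intensity. For $\theta\in(0,1]$ and $\kappa>0$, we say that $(\lambda,W)$ \emph{has the property} $P(\theta,\kappa)$ if
\[
m_{\lambda,W}(h)^2\ge\theta\,\frac{h^2}{h^2+\kappa^2}\qquad\text{for all }h>0.
\]
The property is preserved if $W$ or $\kappa$ increases, and if $\lambda$ or $\theta$ decreases. By Lemma~\ref{lem:free}, $(\lambda,0)$ has the property $P(1,\lambda)$.

We alternate between two steps. The first shows that new bonds lower $\kappa$ at almost the rate given by their wall energy, provided the system is already ordered on their length scale. The telescoping in its proof is modeled on the surface tension bound of Bricmont, Lebowitz and Pfister \cite{BLP80}.

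\begin{lemma}\label{lem:growth}
Let $W$ and $V$ be interactions.
\begin{enumerate}[(i)]
\item Assume that $(\lambda,W)$ has the property $P(\theta,\kappa)$ and that $g_{\lambda,W}\ge\theta$ on $[-\ell,\ell]$. Then $(\lambda,W+V)$ has the property $P(\theta,\kappa e^{-\theta D})$, where $D=2\int\min\{|t|,\ell\}V(t)\,dt$.
\item We have $\displaystyle\chi(W+V)\ge\chi(W)\exp\Big(2\int_\R V(t)\int_{-|t|/2}^{|t|/2}g_{1,W}(x)\,dx\,dt\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $h>0$. For $s\in[0,1]$, write $\av\cdot_s=\av\cdot_{\lambda,W+sV,h}$, $m_s=\av{X(0)}_s>0$ and $G_s(x)=\av{X(0);X(x)}_s$. In finite volume,
\[
\frac d{ds}\av{X(0)}_s^T=\int_{-T}^T\int_{-T}^TV(y-x)\av{X(0);X(x)X(y)}^T_s\,dx\,dy,
\]
and the integrand is nonnegative. We integrate in $s$, let $T\to\infty$ and use Fatou's lemma and Lemma~\ref{lem:standard}\,(iii). For $s_1<s_2$ this gives
\[
m_{s_2}-m_{s_1}\ge\int_{s_1}^{s_2}m_s\int_\R V(t)\int_\R|G_s(x)-G_s(x+t)|\,dx\,dt\,ds .
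\]
Since $G_s$ is integrable, we have for $t>0$
\[
\int_{-t/2}^\infty\big(G_s(x)-G_s(x+t)\big)dx=\int_{-\infty}^{-t/2}\big(G_s(x+t)-G_s(x)\big)dx=\int_{-t/2}^{t/2}G_s(x)\,dx .
\]
Moreover, $G_s\ge0$, and $G_s\ge g_{\lambda,W}-m_s^2$ by monotonicity. So the nondecreasing function $s\mapsto m_s$ satisfies, almost everywhere,
\begin{equation}\label{eq:growth}
\frac{dm_s}{ds}\ge2m_s\int_\R V(t)\int_{-|t|/2}^{|t|/2}\big(g_{\lambda,W}(x)-m_s^2\big)_+\,dx\,dt .
\end{equation}
We will use that $F(1)-F(0)\ge\int_0^1F'$ for every nondecreasing function $F$.

(i) If $m_1^2\ge\theta$, there is nothing to prove. Otherwise \eqref{eq:growth} gives $dm_s/ds\ge Dm_s(\theta-m_s^2)$. Hence $F(s)=\ln\big(m_s^2/(\theta-m_s^2)\big)$ is nondecreasing with $F'\ge2\theta D$ almost everywhere. The assumption says that $e^{F(0)}\ge h^2/\kappa^2$. Thus $e^{F(1)}\ge e^{2\theta D}h^2/\kappa^2$, which is the claim.

(ii) Let $\lambda=1$. We may assume $\chi(W+V)<\infty$, so that $m_1\downarrow0$ as $h\downarrow0$. By \eqref{eq:growth},
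\[
\ln\frac{m_1}{m_0}\ge2\int_\R V(t)\int_{-|t|/2}^{|t|/2}\big(g_{1,W}(x)-m_1^2\big)_+\,dx\,dt .
\]
Now let $h\downarrow0$ and use Lemma~\ref{lem:limit}.
\end{proof}

The second step turns magnetization in a field $h$ into order at zero field on a scale proportional to $1/h$. The price is a small decrease of the intensity. It is a quantitative form of the argument by which Lebowitz \cite{Leb77} compared Gibbs states through derivatives of the pressure.

\begin{lemma}\label{lem:sprinkle}
Let $h,\eta>0$ and $m=m_{\lambda,W}(h)$. Then
\[
g_{\lambda e^{-\eta},W}(t)\ge m^2-\frac{2h|t|}{\eta\,m^2}\qquad\text{for all }t\in\R.
\]
\end{lemma}

\begin{proof}
We may assume $t>0$. Fix $A>0$ and $T>A+t$, and put $\mu=\av{X(0)}^A_{\lambda,W,h}>0$. Let $N(I)$ be the number of jumps in $I\subset[-T,T]$.

The function $p(\rho)=\ln Z^T_{\rho,W,h}-\ln Z^T_{\rho,W,0}$ takes values in $[0,2Th]$. Here the lower bound follows from Jensen's inequality and spin flip symmetry. On $[-T,T]$, the Poisson process of intensity $\rho$ has density $\rho^{N([-T,T])}e^{-2T(\rho-1)}$ with respect to that of intensity one. Therefore
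\[
-\rho\,p'(\rho)=\nu([-T,T]),\qquad\text{where}\quad\nu(I)=\av{N(I)}^T_{\rho,W,0}-\av{N(I)}^T_{\rho,W,h}.
\]
By the mean value theorem in the variable $\ln\rho$, we can fix $\rho\in[\lambda e^{-\eta},\lambda]$ with
\begin{equation}\label{eq:nu}
\nu([-T,T])\le2Th/\eta .
\end{equation}
Abbreviate $\av\cdot=\av\cdot^T_{\rho,W,h}$ and $\av\cdot'=\av\cdot^T_{\rho,W,0}$. Along partitions $(y_i)$ of an interval $I$ with mesh tending to zero, the sums $\sum_i(1-X(y_i)X(y_{i+1}))$ converge almost surely to $2N(I)$, and they are bounded by $2N(I)$. Hence
\begin{equation}\label{eq:partition}
\sum_i\Big(\av{X(y_i)X(y_{i+1})}-\av{X(y_i)X(y_{i+1})}'\Big)\longrightarrow2\nu(I).
\end{equation}
Every term is nonnegative, so $\nu$ is a positive measure.

Let $x\in[-T+A,T-A-t]$. For $y\in[x,x+t]$, Lemma~\ref{lem:standard}\,(i) and monotonicity give $\av{X(x)X(y)}\ge\av{X(x)}\av{X(y)}\ge\mu^2$. Put $r(y)=\av{X(x)X(y)}'/\av{X(x)X(y)}$, so that $r(x)=1$ and $r\ge0$. We apply Lemma~\ref{lem:standard}\,(ii) to the products $X(x)X(y)$ and $X(x)X(z)$, and find
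\[
|r(y)-r(z)|\le\mu^{-4}\Big(\av{X(y)X(z)}-\av{X(y)X(z)}'\Big),\qquad y,z\in[x,x+t].
\]
Summing along partitions and using \eqref{eq:partition}, we get $r(x+t)\ge1-2\mu^{-4}\nu([x,x+t])$. By monotonicity,
\[
g_{\lambda e^{-\eta},W}(t)\ge\av{X(x)X(x+t)}'\ge\mu^2r(x+t)\ge\mu^2-2\mu^{-2}\nu([x,x+t]).
\]
We average over $x$. By \eqref{eq:nu}, the average of $\nu([x,x+t])$ is at most $2Tht/(\eta(2T-2A-t))$. The lemma follows on letting $T\to\infty$ and then $A\to\infty$.
\end{proof}

We now combine the two steps. A small amount of bonds longer than $R$ suffices to order the system on the scale $R$, however large $R$ is. After that, the bonds shorter than $R$ contribute almost their full wall energy.

\begin{lemma}\label{lem:stage}
Assume that $(\lambda,W)$ has the property $P(\theta,\kappa)$. Let $\eta>0$ be such that $\theta':=\theta-4\eta\ge1/2$, and let $R\ge0$. Let $U$ and $V$ be interactions such that $U$ vanishes outside $[-R,R]$, $V$ vanishes on $[-R,R]$, and
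\[
2\|V\|_1\ge48\kappa\eta^{-3}.
\]
Then $(\lambda e^{-2\eta},W+V+U)$ has the property $P(\theta',\kappa e^{-\theta'M_U(R)})$.
\end{lemma}

\begin{proof}
For $i\ge0$, set
\[
\eta_i=2^{-i}\eta,\quad\lambda_i=\lambda e^{-\sum_{k<i}\eta_k},\quad\theta_i=\theta-2\sum_{k<i}\eta_k,\quad\kappa_i=16^{-i}\kappa,\quad W_i=W+(1-2^{-i})V,
\]
and $\ell_i=\eta_i^3/(4\kappa_i)=2^i\eta^3/(4\kappa)$. Note that $\theta_i\ge\theta'$ and $\lambda_i\ge\lambda e^{-2\eta}$.

Suppose that $(\lambda_i,W_i)$ has the property $P(\theta_i,\kappa_i)$, as is the case for $i=0$. At $h=\kappa_i/\eta_i$ we then have $m_{\lambda_i,W_i}(h)^2\ge\theta_i/(1+\eta_i^2)\ge\theta_i-\eta_i\ge1/2$. Lemma~\ref{lem:sprinkle} gives
\begin{equation}\label{eq:local}
g_{\lambda_{i+1},W_i}(t)\ge\theta_i-\eta_i-4\kappa_i\eta_i^{-2}|t|\ge\theta_{i+1}\qquad\text{for }|t|\le\ell_i .
\end{equation}
If $\ell_i<R$, we apply Lemma~\ref{lem:growth}\,(i) to $(\lambda_{i+1},W_i)$, with the parameters $\theta_{i+1},\kappa_i,\ell_i$ and the additional interaction $2^{-i-1}V$. Here $D=2^{-i}\ell_i\|V\|_1\ge6$, so $\theta_{i+1}D\ge3>\ln16$. Hence $(\lambda_{i+1},W_{i+1})$ has the property $P(\theta_{i+1},\kappa_{i+1})$.

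By induction, \eqref{eq:local} holds for the first index $i$ with $\ell_i\ge R$. Monotonicity then shows that $g_{\lambda e^{-2\eta},W+V}\ge\theta'$ on $[-R,R]$. Also, $(\lambda e^{-2\eta},W+V)$ has the property $P(\theta',\kappa)$. A last application of Lemma~\ref{lem:growth}\,(i), with $\ell=R$ and the additional interaction $U$, finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:order}}]
The function $Q$ is continuous, nonincreasing and strictly positive. It tends to zero, and $Q(0)\ge C_\eps$. So we can choose $0\le R_0<R_1<\cdots$ with $Q(R_j)=C_\eps e^{-j}$. Put $R_{-1}=0$, and for $j\ge0$ let $S_j=W\one_{\{R_{j-1}<|t|\le R_j\}}$. The hypothesis and the choice of $R_j$ give
\begin{equation}\label{eq:shells}
M(R_j)\ge\frac j{1-\eps},\qquad2\|S_{j+1}\|_1\ge\tfrac12C_\eps e^{-j}\qquad\text{for }j\ge0.
\end{equation}
Let $\gamma=\eps/4$ and $\eta_j=\frac1{112}\eps^2e^{-\eps j/6}$. Since $\sum_{j\ge0}e^{-\eps j/6}\le7/\eps$, we have $4\sum_j\eta_j\le\gamma$. For $j\ge0$, define
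\begin{gather*}
\lambda_j=\exp\Big(1-2\sum_{i<j}\eta_i\Big)\ge1,\qquad\theta_j=1-4\sum_{i<j}\eta_i\ge1-\gamma,\qquad\kappa_j=\exp\big(1-(1-\gamma)^2M(R_{j-1})\big),\\
W_j=(1-\gamma)\sum_{i=0}^{j-1}S_i+\gamma\sum_{i=1}^jS_i\le W.
\end{gather*}
We have $(1-\gamma)^2\ge1-\eps/2\ge(1-\eps)(1+\eps/2)$. Together with \eqref{eq:shells}, this shows
\begin{equation}\label{eq:kappa}
\kappa_j\le e^{1-(1+\eps/2)(j-1)}\le13\,e^{-(1+\eps/2)j}\qquad\text{for }j\ge0.
\end{equation}

We claim that $(\lambda_j,W_j)$ has the property $P(\theta_j,\kappa_j)$ for all $j$. For $j=0$ this is Lemma~\ref{lem:free}, since $W_0=0$, $\theta_0=1$ and $\lambda_0=\kappa_0=e$. For the inductive step, we use Lemma~\ref{lem:stage} with
\[
\eta=\eta_j,\qquad R=R_j,\qquad U=(1-\gamma)S_j,\qquad V=\gamma S_{j+1}.
\]
Its hypothesis on $V$ holds, because \eqref{eq:kappa} and \eqref{eq:shells} give
\[
48\kappa_j\eta_j^{-3}\le624\cdot112^3\,\eps^{-6}e^{-j}\le\tfrac18\,10^{10}\eps^{-6}e^{-j}=\tfrac12\gamma C_\eps e^{-j}\le2\|V\|_1 .
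\]
Moreover, $W_j+V+U=W_{j+1}$ and $\theta_{j+1}M_U(R_j)\ge(1-\gamma)^2(M(R_j)-M(R_{j-1}))$. This proves the claim for $j+1$.

It follows that $(1,W)$ has the property $P(1-\gamma,\kappa_j)$ for every $j$. Since $\kappa_j\to0$, we conclude that $m_{1,W}(h)^2\ge1-\gamma$ for all $h>0$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

It remains to assemble the results of Sections~\ref{sec:cont} and~\ref{sec:order}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
(i) Lemmas~\ref{lem:standard}\,(i) and~\ref{lem:approx} give $\chi_T(W)\le\chi_T(|W|)\le\bchi_T(|W|)$. Now apply Proposition~\ref{prop:cont} with $U=|W|\one_{\{|t|\le R\}}$ and $V=|W|\one_{\{|t|>R\}}$.

\medskip
(ii) By (i), the infimum is at least $\max\{e^{-a}-b,0\}$. For the converse, let $0<\delta<\min\{R,1\}$. Choose a continuous interaction $W_0\ge0$ supported in $[-\delta,\delta]$ with $2\int|t|W_0(t)dt=a$. Since $g_{1,0}(x)=e^{-2|x|}$ and $\chi(0)=1$, Lemma~\ref{lem:growth}\,(ii) gives $\chi(W_0)\ge\exp(ae^{-\delta})$.

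Fix an integer $n>b/\delta^2$. For $k=1,\dots,n$, let $W_k=W_{k-1}+V_k$, where $V_k\ge0$ is a continuous interaction with $2\|V_k\|_1=b/n$ which vanishes on $[-A_k,A_k]$. We take $A_k>R$, and if $\chi(W_{k-1})<\infty$, we take it so large that
\[
\int_{-A_k/2}^{A_k/2}g_{1,W_{k-1}}(x)\,dx\ge(1-\delta)\chi(W_{k-1}).
\]
Then $W_n$ satisfies $M(R)=a$ and $Q(R)=b$. The sequence $y_k=1/\chi(W_k)$ is nonincreasing. Suppose that $y_n\ge\delta$, and put $c=(1-\delta)b/n\le\delta^2$. By Lemma~\ref{lem:growth}\,(ii),
\[
y_k\le y_{k-1}e^{-c/y_{k-1}}\le y_{k-1}-\frac{c\,y_{k-1}}{y_{k-1}+c}\le y_{k-1}-(1-\delta)c .
\]
In either case, $y_n\le\max\{\delta,\ \exp(-ae^{-\delta})-(1-\delta)^2b\}$. Letting $\delta\downarrow0$ proves (ii).

\medskip
(iii) Let $\tau\ge0$ be the right hand side of \eqref{eq:main2}. If $\tau=0$, then Proposition~\ref{prop:order} gives $m_*(W)\ge1-\eps$, and $\chi(W)=\infty$ by Lemma~\ref{lem:limit}.

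If $\tau>0$, we add a tail which makes the system order. Let $A=1/((1-\eps)\tau)$ and
\[
V(t)=\frac\tau8\,A^{1/2}|t|^{-3/2}\,\one_{\{|t|>A\}} .
\]
With $z=\max\{1,R/A\}^{1/2}$, we compute $Q_V(R)=\tau/z$ and $(1-\eps)M_V(R)=z-1$. Since $e^{z-1}\ge z\ge1$, the definition of $\tau$ gives
\[
\big(Q_W(R)+Q_V(R)\big)e^{(1-\eps)M_V(R)}\ge Q_W(R)+\tau\ge C_\eps e^{-(1-\eps)M_W(R)}\qquad\text{for all }R\ge0.
\]
So $W+V$ satisfies the hypothesis of Proposition~\ref{prop:order}, and $\chi(W+V)=\infty$. Letting $T\to\infty$ in \eqref{eq:mf}, we obtain $1/\chi(W)\le2\|V\|_1=\tau$.
\end{proof}

\appendix
\section{The Process without Interaction}

For completeness, we record the well-known formulas for $W=0$ used above.

\begin{lemma}\label{lem:free}
We have
\[
g_{\lambda,0}(t)=e^{-2\lambda|t|},\qquad m_{\lambda,0}(h)=\frac h{\sqrt{h^2+\lambda^2}} .
\]
The values of $X$ on a finite grid of mesh $\delta$ form a nearest neighbor Ising chain with coupling $K_\delta$, where $e^{-2K_\delta}=\tanh(\lambda\delta)$.
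\end{lemma}

\begin{proof}
The number of jumps in an interval of length $\delta$ is even with probability $e^{-\lambda\delta}\cosh(\lambda\delta)$ and odd with probability $e^{-\lambda\delta}\sinh(\lambda\delta)$. These numbers are independent for disjoint intervals. This gives the first and the last assertion.

Let $\mathsf A=\lambda\sigma_x+h\sigma_z$ with the Pauli matrices $\sigma_x,\sigma_z$, and let $u=(1,1)$. The Feynman--Kac formula for the two-state chain reads
\[
\av{X(0)}^T_{\lambda,0,h}=\frac{(e^{T\mathsf A}u,\sigma_ze^{T\mathsf A}u)}{\|e^{T\mathsf A}u\|^2}.
\]
As $T\to\infty$, this converges to the expectation of $\sigma_z$ in the positive eigenvector of $\mathsf A$, which equals $h/\sqrt{h^2+\lambda^2}$.
\end{proof}

\end{document}
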